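\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the vector-valued Schl\"afli formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenker and Souam found vector-valued relations, one in each codimension,
between the first-order variations of the faces of a spherical or hyperbolic
polyhedron and those of the dual faces. We prove them using only the divergence
theorem on each face. The main relation turns out to be equivalent to an
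identity with two terms and no coefficients, which comes from differentiating
the orthogonality between faces and dual faces.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The Schl\"afli formula and its higher analogs.}

Let $P$ be a convex polyhedron moving in the $(n+1)$-dimensional space of
constant curvature $K$, and let $\cF_p$ be the set of its faces of codimension
$p$. Write $V$ for the volume of a face and $\theta$ for the exterior dihedral
angle. The formula of Schl\"afli (see e.g. \cite{milnor}) states that
\begin{equation}\label{eq:classical}
nK\,V'(P)+\sum_{F\in\cF_2}V(F)\,\theta'(F)=0~.
\end{equation}
Schlenker and Souam \cite{hsf} extended it to the other codimensions, with the
volume of the dual face $F^*$ in the role of the angle: for $1\le p\le n-1$,
\begin{equation}\label{eq:higher}
(n-p)K\sum_{H\in\cF_p}V(H^*)V'(H)+p\sum_{F\in\cF_{p+2}}V(F)V'(F^*)=0~.
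\end{equation}
In \cite{hsf2} they obtained vector-valued versions of these relations, as limits
of integral formulas for smooth hypersurfaces. The purpose of this note is to
prove the vector-valued formulas by a short computation on the polyhedron itself.

\subsection{Some definitions.}

We keep the notations of \cite{hsf2}. Let $K\in\{-1,1\}$, and equip $\R^{n+2}$
with the Euclidean product if $K=1$, with the Minkowski product if $K=-1$. Then
$M^{n+1}_K$ is the quadric $\la x,x\ra=K$ (one sheet of it if $K=-1$). A convex
polyhedron $P\subset M^{n+1}_K$ is the convex hull of finitely many points, lying
in an open hemisphere if $K=1$. We assume that its interior is not empty.

\begin{df}
The dual of a proper face $F$ of $P$ is
$$F^*:=\{y\in\R^{n+2}~|~\la y,y\ra=1,\ \la y,\cdot\ra\le0\text{ on }P,\
\la y,\cdot\ra=0\text{ on }F\}~.$$
If $Q$ is a face or a dual face, $\vect(Q)$ is its linear span, $\Pi_Q$ is the
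orthogonal projection on $\vect(Q)$, and
$$V(Q):=\int_Qdv~,\qquad \pi(Q):=\int_Qx\,dv\in\R^{n+2}~.$$
When $Q$ is a point, $V(Q)=1$ and $\pi(Q)=Q$.
\end{df}

We use the basic properties of polar duality (see \cite{RH} for the hyperbolic
setting). If $F\in\cF_p$, then $\vect(F^*)=\vect(F)^\perp$ is a Euclidean space
of dimension $p$, for both signs of $K$, and $F^*$ is a convex polyhedron of
dimension $p-1$ in its unit sphere. We write $F\prec G$ when $F$ is a facet of
$G$, that is, a face of codimension $1$ in $G$. The facets of $F^*$ are the $G^*$,
where $G$ is a proper face with $F\prec G$.

A deformation of $P$ is a family $(P_t)$ of convex polyhedra with $P_0=P$, with
constant combinatorics and smoothly moving vertices. A prime denotes the
derivative at $t=0$. The results also hold for first-order deformations which are
not tangent to such a family, see section \ref{ssec:general}.

\subsection{The main formula.}

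Here is the statement to be proved, Theorem 1.6 of \cite{hsf2}.

\begin{thm}[Schlenker--Souam]\label{tm:main}
Let $P\subset M^{n+1}_K$ be a convex polyhedron and let $1\le p\le n-1$. Every
first-order deformation of $P$ satisfies
\begin{equation*}\tag{$E_p$}
(n-p+1)K\sum_{H\in\cF_p}V(H^*)\,\Pi_H\pi'(H)
+p\Bigg(\sum_{F\in\cF_{p+2}}V'(F^*)\pi(F)
+\sum_{G\in\cF_{p+1}}V(G)\,\Pi_G\pi'(G^*)\Bigg)=0~.
\end{equation*}
\end{thm}

\subsection{A formula with two terms.}

We will deduce $(E_p)$ from an identity in which the curvature, the dimension and
the projections have all disappeared.

\begin{thm}\label{tm:two}
Let $P\subset M^{n+1}_K$ be a convex polyhedron and let $0\le p\le n-1$. Every
first-order deformation of $P$ satisfies
\begin{equation*}\tag{$S_p$}
\sum_{F\in\cF_{p+2}}V'(F^*)\,\pi(F)=\sum_{G\in\cF_{p+1}}V'(G)\,\pi(G^*)~.
\end{equation*}
\end{thm}

For instance, in dimension $3$, formula $(S_1)$ reads
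$\sum_vk'(v)\,v=\sum_el'(e)\,\pi(e^*)$, where $k(v)$ is the singular curvature of
$\partial P$ at the vertex $v$ and $l(e)$ is the length of the edge $e$.

The case $p=0$ is Theorem 1.7 of \cite{hsf2}, and the Euclidean analog of $(S_p)$,
$p\ge2$, is noted at the end of section 5 of that paper. For $K\ne0$ and $p\geq 1$
the formula is not stated there. What appears, as Corollary 1.10, is the
combination $p\,(S_p)-(n-p+1)K\,(S_{p-2})$.

\subsection{The formula with four terms.}

The second main result of \cite{hsf2}, Theorem 1.8 there, also follows at once
from Theorem \ref{tm:two}.

\begin{thm}[Schlenker--Souam]\label{tm:four}
For $2\le p\le n-1$, every first-order deformation of $P$ satisfies
\begin{multline*}
(n-p+1)K\Bigg(\sum_{L\in\cF_{p-1}}V'(L)\pi(L^*)
+\sum_{H\in\cF_p}V(H^*)\pi'(H)\Bigg)\\
+p\Bigg(\sum_{G\in\cF_{p+1}}V(G)\pi'(G^*)
+\sum_{F\in\cF_{p+2}}V'(F^*)\pi(F)\Bigg)=0~.\tag{$H_p$}
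\end{multline*}
\end{thm}

\subsection{The Euclidean space.}

For a face $F$ of a compact convex polyhedron $P\subset\R^{n+1}$, let
$F^*\subset S^n$ be the set of exterior unit normals to the support hyperplanes
containing $F$, and let $\Pi_F$ project on the linear subspace parallel to $F$.

\begin{thm}\label{tm:euclid}
Formulas $(S_p)$, $(E_p)$ and $(H_p)$ hold, with $K=0$ and the same ranges of $p$,
for deformations of convex polyhedra in $\R^{n+1}$.
\end{thm}

This contains the convex case of Theorems 1.11 and 1.12 of \cite{hsf2} (in the
latter, $\pi(G^*)$ is to be read as $\pi'(G^*)$).

\subsection{Earlier proofs.}

The proof of Theorem \ref{tm:main} in \cite{hsf2} has three stages. Variation
formulas involving the Newton operators are established for smooth hypersurfaces.
They are extended to the boundary of the $\epsilon$-neighborhood of $P$, which is
only $C^{1,1}$. The limit of each term as $\epsilon\to0$ is then computed. For
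Theorem \ref{tm:four} this is done a second time, with the normal vector instead
of the position vector. We know of no other proof of these two theorems. The scalar
formulas \eqref{eq:higher} were proved again by Bernig \cite{bernig}, using normal
cycles.

Direct arguments are known when $K=0$ and $p=0$. Pachyli, Prosanov and Winter
\cite{PPW} gave a discrete-geometric proof of that case, and applied it to the
rigidity of coned frameworks. Winter \cite{winter} observed that the derivation can
be shortened and, for deformations fixing the dihedral angles, reduced it to the
divergence theorem on each facet. Section \ref{ssec:euclid} below is that argument,
with $\pi(G^*)$ in place of the normal to a facet. Working face by face and
exchanging two sums is also a known way to prove \eqref{eq:classical} for $K=0$,
see Alexander \cite{alexander}.

The present proof is of this direct kind, and it covers every $p$ and both signs
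of $K$ in one computation. Its ingredients, proved in section 2, are classical:
the first variation of volume, and the fact that a uniform pressure on the boundary
of a polyhedron is balanced in force (Minkowski's relation) and in torque. What we
add, in section 3, is the reduction of $(E_p)$ to $(S_p)$, and the remark that the
balance of torques, used on the faces and on their duals, turns $(S_p)$ into the
derivative of an orthogonality relation. No result of the papers cited in this
subsection is used, and neither is \eqref{eq:classical}.

\section{Formulas for a single face}

In this section $Q$ has dimension $m\ge1$. It is either a face of $P$, possibly
$P$ itself, and then $\kappa:=K$, or a dual face, and then $\kappa:=1$. So
$\la x,x\ra=\kappa$ on $Q$.

\subsection{The normals.}

For $R\prec Q$, let $u_{RQ}$ be the exterior unit normal of $Q$ along $R$. It is
the vector of $\vect(Q)\cap\vect(R)^\perp$ with $\la u_{RQ},u_{RQ}\ra=1$ and
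$\la u_{RQ},\cdot\ra\le0$ on $Q$. Faces and dual faces have the same normals, up
to sign.

\begin{remark}\label{rk:normal}
If $F\prec G$ are proper faces of $P$, then $u_{G^*F^*}=-u_{FG}$.
\end{remark}

\begin{proof}
Both are unit vectors of the line
$\vect(G)\cap\vect(F)^\perp=\vect(G^*)^\perp\cap\vect(F^*)$. A point
$x\in G\setminus F$ can be written as $z-c\,u_{FG}$ with $z\in\vect(F)$ and $c>0$.
For $y\in F^*$ we get $c\,\la-u_{FG},y\ra=\la x,y\ra\le0$, which fixes the sign.
\end{proof}

\subsection{Forces, torques and volume.}

\begin{lemma}\label{lm:face}
For every vector $a\in\R^{n+2}$ and every deformation of $Q$:
\begin{align}
\sum_{R\prec Q}V(R)\,u_{RQ}&=-m\kappa\,\pi(Q)~,\label{eq:force}\\
\sum_{R\prec Q}\la a,u_{RQ}\ra\,\pi(R)&=\sum_{R\prec Q}\la a,\pi(R)\ra\,u_{RQ}~,
\label{eq:torque}\\
V'(Q)&=\sum_{R\prec Q}\la\pi'(R),u_{RQ}\ra~.\label{eq:volume}
\end{align}
\end{lemma}

\begin{proof}
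Let $Y:Q\to\R^{n+2}$ be continuous and piecewise smooth, with $\la Y(x),x\ra=0$.
Set $\dv Y:=\sum_i\la dY(e_i),e_i\ra$, where $(e_i)$ is an orthonormal basis of
$T_xQ$. Then
\begin{equation}\label{eq:div}
\int_Q\dv Y\,dv=\sum_{R\prec Q}\Big\la\int_RY\,dv,\,u_{RQ}\Big\ra~.
\end{equation}
Indeed neither side changes if $Y$ is replaced by $\Pi_QY$. That field is tangent
to $Q$, so for it \eqref{eq:div} is the divergence theorem. We now make three
choices of $Y$.

The field $Y=a-\kappa\la a,x\ra x$ has divergence $-m\kappa\la a,x\ra$. Since $a$
is arbitrary, this gives \eqref{eq:force}.

The infinitesimal rotation $Y=\la a,x\ra b-\la b,x\ra a$ has divergence $0$. Since
$b\in\R^{n+2}$ is arbitrary, this gives \eqref{eq:torque}.

Finally, triangulate $Q$ without adding vertices. Extend the motion of the vertices
linearly to the cone over each simplex, and rescale to the quadric
$\la x,x\ra=\kappa$. For small $t$ this defines piecewise smooth homeomorphisms
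$Q\to Q_t$ sending facets to facets. Let $Y$ be their derivative at $t=0$. The
volume element of $Q$ varies by $(\dv Y)\,dv$, so the left-hand side of
\eqref{eq:div} is $V'(Q)$. On a facet,
$$\pi'(R)=\int_RY\,dv+\int_Rx\,(dv)'~.$$
The last integral lies in $\vect(R)$, so it is orthogonal to $u_{RQ}$. This gives
\eqref{eq:volume}.
\end{proof}

\section{Proof of the main results}

From now on the letters $F$, $G$, $H$ run over $\cF_{p+2}$, $\cF_{p+1}$, $\cF_p$
respectively, and $\sum_{F\prec G}$ is a sum over incident pairs. Whenever Lemma
\ref{lm:face} is applied to a dual face, the normals are those given by Remark
\ref{rk:normal}.

\subsection{The formula with two terms.}

\begin{proof}[Proof of Theorem \ref{tm:two}]
Apply \eqref{eq:volume} to each $G$, then \eqref{eq:torque} to each $F^*$ with
$a=\pi'(F)$:
$$\sum_GV'(G)\,\pi(G^*)
=\sum_{F\prec G}\la\pi'(F),u_{FG}\ra\,\pi(G^*)
=\sum_{F\prec G}\la\pi'(F),\pi(G^*)\ra\,u_{FG}~.$$
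Symmetrically, apply \eqref{eq:volume} to each $F^*$, then \eqref{eq:torque} to
each $G$ with $a=\pi'(G^*)$:
$$-\sum_FV'(F^*)\,\pi(F)
=\sum_{F\prec G}\la\pi'(G^*),u_{FG}\ra\,\pi(F)
=\sum_{F\prec G}\la\pi(F),\pi'(G^*)\ra\,u_{FG}~.$$
The two lines add up to $\sum_{F\prec G}\la\pi(F),\pi(G^*)\ra'\,u_{FG}$. But $F$ is
contained in $G$, which is orthogonal to $G^*$. So $\la\pi(F),\pi(G^*)\ra=0$ for
all $t$, and every term of this sum vanishes.
\end{proof}

\subsection{The main formula.}

Let $1\le p\le n-1$. Relation \eqref{eq:force} for $H$, of dimension $n-p+1$, and
for $G^*$, of dimension $p$, reads:
\begin{align}
(n-p+1)K\,\pi(H)&=-\sum_{G:\,G\prec H}V(G)\,u_{GH}~,\label{eq:H}\\
p\,\pi(G^*)&=\sum_{H:\,G\prec H}V(H^*)\,u_{GH}~.\label{eq:G}
\end{align}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $G\prec H$ and $u=u_{GH}$. We have $\Pi_H=\Pi_G+\la\cdot,u\ra u$ and
$\la u',u\ra=0$, so that $\Pi_Hu'=\Pi_Gu'$. Moreover $\Pi_Hu=u$ and $\Pi_Gu=0$.
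Applying $\Pi_H$ to the derivative of \eqref{eq:H}, and $\Pi_G$ to the derivative
of \eqref{eq:G}, we therefore find:
\begin{align*}
(n-p+1)K\,\Pi_H\pi'(H)&=-\sum_{G:\,G\prec H}\big(V'(G)\,u_{GH}
+V(G)\,\Pi_Gu'_{GH}\big)~,\\
p\,\Pi_G\pi'(G^*)&=\sum_{H:\,G\prec H}V(H^*)\,\Pi_Gu'_{GH}~.
\end{align*}
Multiply the first line by $V(H^*)$ and sum over $H$. For each fixed $G$, the two
sums over $H$ on the right are given by \eqref{eq:G} and by the second line. Hence
\begin{equation}\label{eq:bridge}
(n-p+1)K\sum_HV(H^*)\,\Pi_H\pi'(H)
+p\Big(\sum_GV'(G)\,\pi(G^*)+\sum_GV(G)\,\Pi_G\pi'(G^*)\Big)=0~.
\end{equation}
By $(S_p)$ the middle sum equals $\sum_FV'(F^*)\pi(F)$, and we obtain $(E_p)$.
\end{proof}

Note that \eqref{eq:bridge} does not depend on Theorem \ref{tm:two}, so it shows
that $(E_p)$ and $(S_p)$ are equivalent.

\subsection{The formula with four terms.}

\begin{proof}[Proof of Theorem \ref{tm:four}]
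Multiply \eqref{eq:H} by $V(H^*)$, sum over $H$ and use \eqref{eq:G}. This gives
the following relation, which is Remark 1.9(2) of \cite{hsf2}:
$$(n-p+1)K\sum_HV(H^*)\,\pi(H)+p\sum_GV(G)\,\pi(G^*)=0~.$$
Its derivative consists of four sums. Rewrite $\sum_HV'(H^*)\pi(H)$ by means of
$(S_{p-2})$, and $\sum_GV'(G)\pi(G^*)$ by means of $(S_p)$. The result is $(H_p)$.
\end{proof}

\subsection{The Euclidean formulas.}\label{ssec:euclid}

\begin{proof}[Proof of Theorem \ref{tm:euclid}]
The dual faces are still spherical, so Lemma \ref{lm:face} applies to them. Remark
\ref{rk:normal} holds with the same proof, taking the origin in $F$. On a face $Q$
of $P$, the divergence theorem for the fields $\Pi_Qa$ and $\la b,x\ra\Pi_Qa$ gives
$$\sum_{R\prec Q}V(R)\,u_{RQ}=0~,\qquad
\sum_{R\prec Q}\la a,u_{RQ}\ra\,\pi(R)=V(Q)\,\Pi_Qa~.$$
By \eqref{eq:volume} for $F^*$ and the second relation for $G$, we have for
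$0\le p\le n-1$:
$$\sum_FV'(F^*)\,\pi(F)=-\sum_{F\prec G}\la\pi'(G^*),u_{FG}\ra\,\pi(F)
=-\sum_GV(G)\,\Pi_G\pi'(G^*)~.$$
For $p\ge1$ this is $(E_p)$. The first relation is \eqref{eq:force} with
$\kappa=0$, so \eqref{eq:H} and \eqref{eq:bridge} hold with $K=0$, and $(S_p)$
follows. For $p=0$, $G^*$ is the unit normal to $G$, so that
$\Pi_G\pi'(G^*)=(G^*)'$, and $(S_0)$ follows from the derivative of
$\sum_GV(G)\,G^*=0$. Formula $(H_p)$ is then obtained as above.
\end{proof}

\section{Complements}

\subsection{More general deformations.}\label{ssec:general}

A first-order deformation can be understood in a wider sense, as a choice of
velocities for the vertices $v$ of $P$ and for the points $w$ dual to its facets,
such that $\la v,w\ra'=0$ whenever $\la v,w\ra=0$. We check that Theorems
\ref{tm:main}, \ref{tm:two} and \ref{tm:four} hold in this generality.

Move the points $v$ and $w$ in their quadrics along smooth curves with the given
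velocities. Triangulate $P$, and the complex of dual faces, without adding
vertices. Define $V(Q)$ and $\pi(Q)$ at time $t$ by summing over the
top-dimensional simplices of $Q$. By hypothesis, the simplices of a proper face are
orthogonal to those of its dual up to $O(t^2)$. The two spans have complementary
dimensions, so all top-dimensional simplices of a given $Q$ span the same subspace
up to $O(t^2)$. Thus the spaces $\vect(Q)$ and the normals $u_{RQ}$ are well defined
up to $O(t^2)$. Remark \ref{rk:normal} and the relation $\la\pi(F),\pi(G^*)\ra=0$,
for $F\prec G$, hold to the same order.

Now apply Lemma \ref{lm:face} to each top-dimensional simplex of $Q$, and add. An
interior facet occurs twice, with normals which are opposite up to $O(t^2)$. So
\eqref{eq:torque} and \eqref{eq:volume} hold for $Q$ at $t=0$, and \eqref{eq:force}
holds up to $O(t^2)$. By induction on $\dim Q$, it follows from \eqref{eq:volume}
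and \eqref{eq:force} that $V'(Q)$ and $\pi'(Q)$ do not depend on the triangulation.
Since section 3 takes only one derivative, it applies unchanged.

The assumption that a spherical polyhedron lies in an open hemisphere is not
essential either, as it serves only to triangulate the faces. In general the cone
over $P_t$ is the sum of a linear subspace and of a pointed cone orthogonal to it.
One then adds to the vertices of the latter the points $\pm e_i(t)$, for a smooth
orthonormal basis $(e_i(t))$ of the subspace. A face of dimension $0$ may now be a
pair of antipodal points, with the counting measure, and the proofs are the same.

\subsection{Recovering the scalar formulas.}

The same orthogonality accounts for \eqref{eq:classical} and \eqref{eq:higher}. For
$1\le p\le n-1$, using \eqref{eq:volume} and then \eqref{eq:force},
\begin{align*}
\sum_HV(H^*)V'(H)&=\sum_{G\prec H}V(H^*)\la\pi'(G),u_{GH}\ra
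=p\sum_G\la\pi'(G),\pi(G^*)\ra~,\\
\sum_FV(F)V'(F^*)&=-\sum_{F\prec G}V(F)\la\pi'(G^*),u_{FG}\ra
=(n-p)K\sum_G\la\pi(G),\pi'(G^*)\ra~.
\end{align*}
So the left-hand side of \eqref{eq:higher} is
$p(n-p)K\sum_G\la\pi(G),\pi(G^*)\ra'$, which is zero. For $p=0$ the second line
remains valid, the first is replaced by $V'(P)=\sum_G\la\pi'(G),\pi(G^*)\ra$, and
one finds \eqref{eq:classical}.

\end{document}
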